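\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ldc}[thm]{Computational lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathrm M}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}

\title{Entrywise positive channels and additivity of output entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf R\'esum\'e }
L'entropie de R\'enyi minimale de sortie d'ordre $0<p<\infty$ est additive
pour les canaux quantiques \`a coefficients positifs si et seulement si $p$
est un entier au moins \'egal \`a $2$. Ceci r\'epond \`a une question de
King, Nathanson et Ruskai.\medskip

\noindent{\bf Zusammenfassung }
Die minimale R\'enyi-Ausgangsentropie der Ordnung $0<p<\infty$ ist f\"ur
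Quantenkan\"ale mit nichtnegativen Koeffizienten genau dann additiv, wenn $p$
eine ganze Zahl $\ge2$ ist. Dies beantwortet eine Frage von King, Nathanson
und Ruskai.\medskip

\noindent{\bf Abstract }
King, Nathanson and Ruskai proved that the maximal output $p$-norm of an
entrywise positive quantum channel is multiplicative when $p$ is an integer,
and asked about the other values of $p$. We show that multiplicativity fails
for each of them. More generally, the minimum output R\'enyi entropy of order
$0<p<\infty$ is additive on entrywise positive channels if and only if
$p\in\{2,3,\dots\}$. In particular additivity fails in this class for the von
Neumann entropy, and also for the Holevo capacity. The reason is that at every
order outside $\{2,3,\dots\}$, a channel with real Kraus operators can be
simulated by one with nonnegative Kraus operators, up to an additive constant
and uniformly over all tensor factors.

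\section{Introduction}

A quantum channel is a completely positive trace preserving map between matrix
algebras. Let $H_p(\Phi)$ be the least R\'enyi entropy of order $p$ of an
output of the channel $\Phi$. This paper compares two properties that $\Phi$
may have.\medskip

\noindent{\bf (ep) } $\Phi$ is entrywise positive: for suitable orthonormal
bases of the input and output spaces, $\Phi$ maps every matrix unit to a matrix
with nonnegative entries.\medskip

\noindent{\bf (add$_p$) } $H_p(\Phi\ot\Omega)=H_p(\Phi)+H_p(\Omega)$ for every
channel $\Omega$.\medskip

For $p>1$, (add$_p$) says that the maximal output Schatten $p$-norm is
multiplicative. King, Nathanson and Ruskai \cite[Th.~2]{KNR} showed that (ep)
implies (add$_p$) for $p=2,3,\dots$ They expand the trace of a $p$th power,
find that the coefficients coming from $\Phi$ are nonnegative, and apply
H\"older's inequality. In \cite[\S2]{KNR} they leave open whether their theorem
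holds for other exponents, and single out the range between $1$ and $2$. The
endpoint $p=1$ is the case of the von Neumann entropy, which governs the
transmission of classical information.

Positive results at nonintegral orders are known for particular families, such
as the depolarizing channels \cite{King} and, for $p\ge2$, the entrywise
positive qubit channels \cite[\S3.2]{KNR}. For general channels, (add$_p$) was
disproved by Werner and Holevo \cite{WH} for large $p$, by Hayden and Winter
\cite{HW} for all $p>1$, and by Hastings \cite{Ha} for $p=1$. The recent
preprints \cite{LLNW,ZZCW} cover all $p>0$, and \cite{SG} gives a constructive
example for $p\ge1$. These results do not decide the question of \cite{KNR}.
For instance, the channels of \cite{SG,ZZCW} also fail (add$_2$), so they are
not entrywise positive in any bases.

We prove that {\it (ep) implies (add$_p$) if and only if $p$ is an integer at
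least $2$} (Th.~\ref{thm:add}). The counterexamples lie in a smaller class,
also considered in \cite[\S3.4]{KNR}: their Kraus operators have nonnegative
entries.

Section~\ref{sec:signs} provides the basic ingredient. Unless
$p\in\{2,3,\dots\}$, changing the signs of some entries of a nonnegative matrix
can lower the R\'enyi entropy of its squared singular values. For $p\ne1$ this
is the failure of the Hardy--Littlewood majorant property in Schatten classes,
which goes back to Peller \cite{Pe} and Simon \cite{Si}. We include a proof
that also covers $p=1$.

Section~\ref{sec:sim} contains the main step, Theorem~\ref{thm:sim}: at these
orders every real channel is simulated by a nonnegative one. The signs of the
real channel are moved into the input vector, and the matrices of
Section~\ref{sec:signs} make it costly for the input to carry any other signs.
The ranges $p>1$, $p=1$ and $p<1$ need different constructions.

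In Section~\ref{sec:cex} we apply this to the known counterexamples, and we
deduce that the Holevo capacity is not additive on nonnegative channels
(Cor.~\ref{cor:holevo}). Section~\ref{sec:end} gathers remarks and
questions.\medskip

\noindent{\bf Notation and definitions }
All spaces are finite dimensional. We write $|x|$ for the Euclidean norm,
$\M_{a,b}$ for the complex $a\times b$ matrices, and $\|X\|_q$ for the Schatten
norm. If $X$ is a real matrix, $X^\circ$ is the matrix of the absolute values
of its entries and $X^\pm=(X^\circ\pm X)/2$.

The R\'enyi entropy of a state $\rho$ is
$S_p(\rho)=\frac1{1-p}\log\tr\rho^p$, with
$S(\rho)=S_1(\rho)=-\tr\rho\log\rho$. The minimum
$H_p(\Phi)=\min_\rho S_p(\Phi(\rho))$ is attained at a pure state, because
$\tr\rho^p$ is convex for $p>1$, while $\tr\rho^p$ for $p<1$ and $S$ are
concave. We put $h(t)=-t\log t-(1-t)\log(1-t)$.

A {\it pencil} is a linear map $V\colon\C^n\to\M_{a,b}$, $Vx=\sum x_iV_i$; the
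$V_i$ are its coefficients. It defines a completely positive map $\Phi_V$ by
\[
\Phi_V(xx^*)=(Vx)(Vx)^* .
\]
Every completely positive map arises in this way, and the matrices
$((V_i)_{\alpha\beta})_{\alpha,i}$, $1\le\beta\le b$, are Kraus operators for
$\Phi_V$. The map $\Phi_V$ is a channel if and only if the $V_i$ are
orthonormal for $\|\cdot\|_2$. We have $\Phi_V\ot\Phi_W=\Phi_{V\ot W}$, where
$V\ot W$ has the coefficients $V_i\ot W_j$. The conjugate $\overline{\Phi_V}$
is given by the pencil $\overline V$ with coefficients $\overline{V_i}$.

We call a pencil, and the map that it defines, {\it real} or {\it nonnegative}
if all entries of its coefficients are so. Nonnegative channels have (ep).
Sums, positive multiples, compositions and tensor products of nonnegative maps
are nonnegative. So is $\rho\mapsto\rho_{ii}\,\omega$ for a diagonal state
$\omega$. When we add maps whose outputs have different sizes, we first pad the
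outputs with zeros.

A {\it measurement} is a finite family of positive semidefinite matrices $M_s$
with sum $I$. Together with states $\omega_s$ it defines the {\it measuring
channel} $\rho\mapsto\sum_s\tr(M_s\rho)\,\omega_s$.

\section{Signs and entropy}\label{sec:signs}

\subsection{Signed cycles. A computation}

For a nonzero real matrix $Y$ put
\[
E_p(Y)=S_p\bigl(YY^*/\|Y\|_2^2\bigr),\qquad
\delta_p(Y)=E_p(Y^\circ)-E_p(Y).
\]
Both quantities are additive under tensor products. Let $N\ge2$, $0<t<1$ and
$\eta=\pm1$. Define $C_\eta\in\M_{N,N}$ by $C_\eta e_j=e_{j+1}$ for $j<N$ and
$C_\eta e_N=\eta e_1$, and put $Y_\eta=I+tC_\eta$. Then $Y_+=Y_-^\circ$.

The next lemma uses the binomial expansion of Forelli and Plotkin, in the form
given in \cite[\S3.3]{Ne1}. See \cite[\S7]{Ne2} for sign changes on a cycle in
Schatten classes.

\begin{ldc}\label{ldc}
Let $p>0$ and let $\beta_N$ be the polynomial
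\[
\beta_N(p)=\frac1{p-1}\binom pN=\frac p{N!}\prod_{j=2}^{N-1}(p-j).
\]
If $\beta_N(p)\ne0$, then $\delta_p(Y_-)$ is nonzero and has the sign of
$-\beta_N(p)$ for all small enough $t$.
\end{ldc}

\begin{proof}
$C_\eta$ is unitary and its eigenvalues are the $N$ roots of $\zeta^N=\eta$.
Hence $F_\eta(p)=\tr(Y_\eta Y_\eta^*)^p$ is given by
\[
F_\eta(p)=\sum_{\zeta^N=\eta}|1+t\zeta|^{2p}
=\sum_{j,l\ge0}\binom pj\binom pl\,t^{j+l}\sum_{\zeta^N=\eta}\zeta^{j-l}.
\]
The inner sum is $N\eta^{(j-l)/N}$ if $N$ divides $j-l$, and $0$ otherwise. So
only the pairs for which $j-l$ is an odd multiple of $N$ contribute to
$F_+-F_-$, and
\begin{equation}\label{eq:cycle}
F_+(p)-F_-(p)=4N(p-1)\beta_N(p)\,t^N+O(t^{N+2}).
\end{equation}
Since $\sum_j|\binom pj|t^j\le(1-t)^{-|p|}$, the remainder is uniform for $p$
in compact subsets of $\C$. By Cauchy's formula we may differentiate
\eqref{eq:cycle} in $p$, which gives
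$F_+'(1)-F_-'(1)=4N\beta_N(1)t^N+O(t^{N+2})$. Finally $F_+(1)=F_-(1)$, so
\[
\delta_p(Y_-)=\frac1{1-p}\log\frac{F_+(p)}{F_-(p)}\quad(p\ne1),\qquad
\delta_1(Y_-)=-\frac{F_+'(1)-F_-'(1)}{F_+(1)}.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:signs}
Let $p>0$, $p\notin\{2,3,\dots\}$. Then $\delta_p$ takes both positive and
negative values on the real matrices $Y$ with $\|Y\|_2=1$.
\end{cor}

\begin{proof}
We have $\beta_2(p)=p/2>0$. For $N=\max(3,\lfloor p\rfloor+2)$, the last factor
of $\beta_N(p)$ is negative and the others are positive.
\end{proof}

\subsection{Measuring channels with nonnegative coefficients}

A nonnegative channel can detect the sign of an eigenvalue of a permutation,
provided that it reports the result through the pair $Y^\circ,Y$.

\begin{lem}\label{lem:meas}
Let $\pi_1,\dots,\pi_k$ be commuting permutation matrices with $\pi_j^2=I$, and
let $Y_1,\dots,Y_k$ be real matrices with $\|Y_j\|_2=1$. Put
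$\omega_{j,+}=Y_j^\circ(Y_j^\circ)^*$, $\omega_{j,-}=Y_jY_j^*$, and for
$\eta\in\{\pm1\}^k$
\[
P_\eta=\prod_{j=1}^k\frac{I+\eta_j\pi_j}2,\qquad
\omega_\eta=\bigotimes_{j=1}^k\omega_{j,\eta_j}.
\]
Then the measuring channel $\rho\mapsto\sum_\eta\tr(P_\eta\rho)\,\omega_\eta$
is nonnegative.
\end{lem}

\begin{proof}
For $J\subseteq\{1,\dots,k\}$ let $\pi_J=\prod_{j\in J}\pi_j$. Let $Y_J$ be the
tensor product whose $j$th factor is $Y_j^-$ if $j\in J$ and $Y_j^+$ otherwise.
The pencil $Vx=\sum_JY_J\ot(\pi_Jx)^{\mathsf T}$, in which
$(\pi_Jx)^{\mathsf T}$ is a row, is nonnegative. As
$\pi_J=\sum_\eta\bigl(\prod_{j\in J}\eta_j\bigr)P_\eta$, we have
\[
Vx=\sum_\eta Z_\eta\ot(P_\eta x)^{\mathsf T},\qquad
Z_\eta=\bigotimes_j(Y_j^++\eta_jY_j^-).
\]
The vectors $P_\eta x$ are orthogonal and $Z_\eta Z_\eta^*=\omega_\eta$. Thus
$(Vx)(Vx)^*=\sum_\eta|P_\eta x|^2\omega_\eta$.
\end{proof}

\section{Simulation of real channels}\label{sec:sim}

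\subsection{Main theorem}

\begin{thm}\label{thm:sim}
Let $0<p<\infty$ with $p\notin\{2,3,\dots\}$, let $\Phi$ be a real channel and
let $\eps>0$. There are a nonnegative channel $\Psi$ and a real number $c$ such
that
\begin{equation}\label{eq:sim}
\bigl|H_p(\Psi\ot\Omega)-H_p(\Phi\ot\Omega)-c\bigr|\le\eps
\qquad\text{for every channel }\Omega.
\end{equation}
If $p<1$, one may take $c=0$.
\end{thm}

Throughout the proof $\Phi=\Phi_V$, where $V\colon\C^n\to\M_{a,b}$ is a real
pencil. None of the choices made below depends on $\Omega$.

\subsection{The case $p>1$. Three perturbations}

Put $q=2p>2$. For a pencil $U$ let $\|U\|=\max_{|x|=1}\|Ux\|_q$ and
$\gamma(U)=\sum_i\|U_i\|_q$. If $\Phi_U$ is a channel, then
\begin{equation}\label{eq:norm}
H_p(\Phi_U)=-\frac q{p-1}\log\|U\|.
\end{equation}
For any two pencils,
\begin{equation}\label{eq:crude}
\|U\|\,\|W\|\le\|U\ot W\|\le\gamma(U)\,\|W\|.
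\end{equation}
Product vectors give the first inequality. The second follows from
$(U\ot W)\bigl(\sum e_i\ot x_i\bigr)=\sum U_i\ot Wx_i$.

Fix $0<\theta<1$. Say that a pencil $U'$ {\it imitates} $U$ if there is a
$\kappa>0$ such that, for every pencil $W$,
\[
(1-\theta)\kappa\|U\ot W\|\le\|U'\ot W\|\le(1+\theta)\kappa\|U\ot W\|.
\]

\begin{lem}\label{lem:pert}
Suppose that $U'=U^0+R$, that $\|U^0\ot W\|=\kappa\|U\ot W\|$ for all $W$, and
that $\gamma(R)\le\theta\kappa\|U\|$. Then $U'$ imitates $U$.
\end{lem}

\begin{proof}
By \eqref{eq:crude},
$\|R\ot W\|\le\theta\kappa\|U\|\,\|W\|\le\theta\kappa\|U\ot W\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sim} for $p>1$]
We use Lemma~\ref{lem:pert} three times. The integer $m$ is chosen anew in each
step.

$(i)$ {\it Removing the signs.} By Corollary~\ref{cor:signs} there is a real
$Y$ with $\delta_p(Y)>0$, that is $\|Y^\circ\|_q<\|Y\|_q$. Let
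$T_i=V_i\ot Y^{\ot m}$ and define a nonnegative pencil on $\C^n\oplus\C^n$ by
\[
U(x,y)=\sum_i(x_iT_i^++y_iT_i^-)
=\frac12\sum_i(x_i-y_i)T_i+\frac12\sum_i(x_i+y_i)T_i^\circ .
\]
Call the last two terms $U^0$ and $R$. The map $(x,y)\mapsto(x-y)/\sqrt2$ is a
coisometry and $\|\cdot\|_q$ is multiplicative under tensor products. Therefore
\[
\|U^0\ot W\|=2^{-1/2}\|Y\|_q^m\,\|V\ot W\|,\qquad
\gamma(R)=\|Y^\circ\|_q^m\sum_i\|V_i^\circ\|_q .
\]
For large $m$, $U$ imitates $V$.

$(ii)$ {\it Separating the supports.} Let $U_1,\dots,U_k$, $k=2n$, be the
coefficients of $U$. Choose a prime $r\ge k$ and put $L=r^m$. For $1\le i\le k$
let $B_i$ be the $L\times L$ matrix indexed by $\mathbb F_r^m$ whose $(u,v)$
entry is $1$ if $u\cdot v=i$ in $\mathbb F_r$, and $0$ otherwise. The matrices
$U_i'=U_i\ot B_i$ are nonnegative and have disjoint supports.

Let $\zeta$ be a primitive $r$th root of unity and
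$G_s=(\zeta^{s\,u\cdot v})_{u,v}$. Then
$B_i=r^{-1}\sum_{s\in\mathbb F_r}\zeta^{-si}G_s$. The matrix $G_0$ has rank one
and $\|G_0\|_q=L$. For $s\ne0$ the matrix $L^{-1/2}G_s$ is unitary, so
$\|G_s\|_q=L^{1/2+1/q}$. With $U_i^0=U_i\ot G_0/r$ we obtain
\[
\|U^0\ot W\|=\frac Lr\,\|U\ot W\|,\qquad
\gamma(U'-U^0)\le L^{1/2+1/q}\gamma(U).
\]
Since $q>2$, $U'$ imitates $U$ for large $m$. After multiplying $U'$ by a
positive scalar we may assume that $\|U_i'\|_2\le1$ for all $i$.

$(iii)$ {\it Restoring the trace.} Let $D_1,\dots,D_k$ be diagonal matrices of
size $km$ with disjoint supports, each with $m$ nonzero entries equal to
$m^{-1/2}$. Put
\[
U_i''=U_i'\oplus\bigl(1-\|U_i'\|_2^2\bigr)^{1/2}D_i .
\]
These matrices are nonnegative, disjointly supported and of norm one for
$\|\cdot\|_2$. So $\Psi=\Phi_{U''}$ is a nonnegative channel. With
$U_i^0=U_i'\oplus0$ we have $\gamma(U''-U^0)\le k\,m^{1/q-1/2}$. Hence $U''$
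imitates $U'$ for large $m$.

By \eqref{eq:norm}, the three steps give \eqref{eq:sim} with an error of at
most $\frac{3q}{p-1}|\log(1-\theta)|$. This is less than $\eps$ for small
$\theta$.
\end{proof}

\begin{rem}
Splitting a matrix as $T^+-T^-$ and doubling the variables is a standard way of
removing signs; compare \cite{JGL}. The unwanted term $T^\circ$ usually
dominates, and the factor $Y^{\ot m}$ serves to reverse this. Step $(ii)$ is a
deterministic form of an observation of Grover and Fisher \cite{GF}: random
nonnegative states have bounded R\'enyi entanglement entropy at orders $p>1$.
\end{rem}

\subsection{The cases $p\le1$. Common setting}

For $p\le1$ we enlarge the input space and penalize the new inputs. The penalty
is imposed by a rare branch of very large entropy, a device due to Shor
\cite{Sh}. Our task is to realize it with nonnegative coefficients.

Let $K$ be the Hilbert space $\M_{a,b}$, identified with $\C^{ab}$ through the
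matrix units. The identity pencil of $K$ defines a nonnegative channel
$\Theta$, which is a partial trace. Let $P$ be the orthogonal projection of $K$
onto the range of $V$. It is a real symmetric matrix. If $P=I$ we may take
$\Psi=\Theta$ and $c=0$, so assume that $P\ne I$.

Let $\Omega$ have input space $K'$. Operators on $K$ act on $K\ot K'$ through
the first factor. For $x\in K\ot K'$ put
\[
\sigma(x)=(\Theta\ot\Omega)(xx^*),\qquad \tau(x)=\Omega(\tr_Kxx^*).
\]
Then $\tau(x)$ is the partial trace of $\sigma(x)$ over $\C^a$. Since $V$ is an
isometry onto $PK$,
\begin{equation}\label{eq:restr}
H_p(\Phi\ot\Omega)=\min\{S_p(\sigma(x)):x=Px,\ |x|=1\}.
\end{equation}
If $\Gamma$ is the measuring channel given by $(M_s)$ and $(\omega_s)$, then
\begin{equation}\label{eq:gamma}
(\Gamma\ot\Omega)(xx^*)=\sum_s\omega_s\ot\tau(M_s^{1/2}x),\qquad
\sum_s\tau(M_s^{1/2}x)=\tau(x).
\end{equation}

\subsection{The case $p=1$}

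Write $H=H_1(\Phi\ot\Omega)$. Product inputs show that
$H\le H_1(\Omega)+\log a$. Together with subadditivity and the Araki--Lieb
inequality, this gives for every unit vector $x$
\begin{equation}\label{eq:basic1}
S(\tau(x))\ge H-\log a,\qquad |S(\sigma(x))-S(\tau(x))|\le\log a .
\end{equation}

\begin{lem}\label{lem:pen1}
There is a $\Lambda\ge0$, depending only on $a$ and $\eps$, such that
\[
S(\sigma(x))+\Lambda|x-Px|^2\ge H-\eps/2\qquad\text{whenever }|x|=1.
\]
\end{lem}

\begin{proof}
Let $d=|x-Px|^2$. The case $d=0$ is \eqref{eq:restr}. Suppose that
$0<d\le1/16$ and write $x=\sqrt{1-d}\,y+\sqrt d\,z$ with unit vectors $y=Py$
and $z\in\ker P$. Then $\tau(x)=(1-d)\tau(y)+d\,\tau(z)$, and
$\|\sigma(x)-\sigma(y)\|_1\le\|xx^*-yy^*\|_1=2\sqrt d$.

The function $f=S\circ\sigma-S\circ\tau$ is a conditional entropy of the system
$\C^a$. By the Alicki--Fannes inequality \cite{AF}, such an entropy changes by
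at most $4t\log a+2h(t)$ between two states whose difference has trace norm at
most $t\le1/2$. Let $w(d)$ be this bound for $t=2\sqrt d$. Concavity of $S$,
\eqref{eq:basic1} and \eqref{eq:restr} give
\begin{align*}
S(\sigma(x))&\ge f(y)-w(d)+(1-d)S(\tau(y))+d(H-\log a)\\
&=(1-d)S(\sigma(y))+d\,f(y)+d(H-\log a)-w(d)\\
&\ge H-2d\log a-w(d).
\end{align*}
So there is a $d_0>0$, depending only on $a$ and $\eps$, such that
$S(\sigma(x))\ge H-\eps/2$ for $d\le d_0$. For all $d$ we have
$S(\sigma(x))\ge H-2\log a$ by \eqref{eq:basic1}. Take
$\Lambda=2d_0^{-1}\log a$.
\end{proof}

\begin{lem}\label{lem:ham}
Let $A$ be a real symmetric matrix on $K$. There are a measurement
$(M_s)_{1\le s\le T}$ and a constant $C$ with the following property. For each
$\lambda>0$ there are states $\omega_s$ and a real number $c_\lambda$ such that
the associated measuring channel is nonnegative and
\[
\Bigl\|\sum_sS(\omega_s)M_s-\lambda A-c_\lambda I\Bigr\|_\infty\le C .
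\]
\end{lem}

\begin{proof}
Let $\pi_{ij}$ be the transposition of the coordinates $i$ and $j$. Then
$A=\sum_{i<j}A_{ij}\pi_{ij}+D$ with $D$ diagonal. We shall average
$r=\binom{ab}2+1$ nonnegative measuring channels, one for each term.

By Corollary~\ref{cor:signs} and the additivity of $\delta_1$, there is an
absolute constant $C_0$ such that every real number is within $C_0$ of
$\delta_1(Y)$ for some real $Y$ with $\|Y\|_2=1$. For $i<j$, choose $Y$ with
$|\delta_1(Y)-2r\lambda A_{ij}|\le C_0$ and apply Lemma~\ref{lem:meas} to
$\pi_{ij}$ and $Y$. The matrix $S(\omega_+)P_++S(\omega_-)P_-$ is the sum of a
scalar and of $\frac12\delta_1(Y)\pi_{ij}$.

The last channel measures in the standard basis. On the outcome $i$ it prepares
the maximally mixed state of size $m_i$, where
$\bigl|\log m_i-r\lambda(D_{ii}+\|D\|_\infty)\bigr|\le\log2$.

The measurement of the averaged channel does not depend on $\lambda$, and the
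estimate holds with $C=\max(C_0/2,\log2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sim} for $p=1$]
Let $0<\theta<1$. Let $\Gamma$ be the channel given by Lemma~\ref{lem:ham} for
$A=\Lambda(I-P)$ and $\lambda=1/\theta$. Put
\[
\Psi=(1-\theta)\Theta+\theta\Gamma,\qquad c=\theta c_\lambda .
\]
Let $|x|=1$ and $w_s=|M_s^{1/2}x|^2$. For $w_s>0$ let
$\tau_s=\tau(M_s^{1/2}x)/w_s$. By \eqref{eq:gamma}, $(\Psi\ot\Omega)(xx^*)$ is
the mixture of $\sigma(x)$ and of the states $\omega_s\ot\tau_s$, with weights
$1-\theta$ and $\theta w_s$. The mean entropy of these states is
\[
e(x)=(1-\theta)S(\sigma(x))+\theta\sum_sw_sS(\tau_s)
+\theta\sum_sw_sS(\omega_s).
\]
The entropy of a mixture is at least the mean entropy, and exceeds it by at most
the entropy of the weights. Here the latter is at most $h(\theta)+\theta\log T$.

The last term of $e(x)$ is within $\theta C$ of $\Lambda|x-Px|^2+c$. By
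\eqref{eq:basic1}, \eqref{eq:gamma} and concavity,
\[
H-\log a\le\sum_sw_sS(\tau_s)\le S(\tau(x))\le S(\sigma(x))+\log a .
\]
The left inequality and Lemma~\ref{lem:pen1} show that, for every unit $x$,
\[
e(x)\ge H+c-\eps/2-\theta(C+\log a).
\]
The right inequality shows that $e(x)\le H+c+\theta(C+\log a)$ for a minimizer
$x$ in \eqref{eq:restr}. As $C$ and $T$ do not depend on $\theta$, we obtain
\eqref{eq:sim} for small $\theta$.
\end{proof}

\subsection{The case $p<1$}

For $\rho\ge0$ put $Q(\rho)=\tr\rho^p$. This function is $p$-homogeneous,
increasing, multiplicative under tensor products and subadditive \cite{Mc}. It
is at least $1$ on states. Let $\mu=\exp\bigl((1-p)H_p(\Phi\ot\Omega)\bigr)$.
For every $x\in K\ot K'$,
\begin{equation}\label{eq:basic2}
Q(\tau(x))\le a\,Q(\sigma(x)),\qquad Q(\sigma(x))\le a^2Q(\tau(x)),\qquad
|x|^{2p}\mu\le a\,Q(\tau(x)).
\end{equation}
Indeed, $a^{-1}I\ot\tau(x)$ is the average of the conjugates of $\sigma(x)$ by
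the $a^2$ Weyl unitaries of $\C^a$, one of which is the identity. Subadditivity
then gives the first inequality, and monotonicity gives the second. The third
follows from $H_p(\Phi\ot\Omega)\le H_p(\Omega)+\log a$.

\begin{lem}\label{lem:pen2}
Let $\xi>0$ and $\Lambda=a+(1+1/\xi)a^2$. Then
\[
(1+\xi)\,Q(\sigma(x))+\Lambda\,Q(\tau(x-Px))\ge\mu
\qquad\text{whenever }|x|=1.
\]
\end{lem}

\begin{proof}
Let $z=x-Px$. By \eqref{eq:restr} and \eqref{eq:basic2},
\[
\mu\le(|Px|^{2p}+|z|^{2p})\mu\le Q(\sigma(Px))+a\,Q(\tau(z)).
\]
Moreover $\sigma(Px)=\sigma(x-z)\le(1+\xi)\sigma(x)+(1+1/\xi)\sigma(z)$. Hence
\[
Q(\sigma(Px))\le(1+\xi)Q(\sigma(x))+(1+1/\xi)a^2Q(\tau(z)).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:det}
There is a measurement $(M_s)_{0\le s\le T}$ on $K$, with $M_0=\alpha(I-P)$ for
some $\alpha>0$, that has the following property. For each $\lambda\ge1$ there
are states $\omega_s$ such that the associated measuring channel is nonnegative
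and $Q(\omega_0)\ge\lambda\,Q(\omega_s)$ for $1\le s\le T$.
\end{lem}

\begin{proof}
Let $G=\{\pm1\}^k$ with $2^{k-1}\ge ab$. Let $\pi_j$ be the permutation matrix
on $\C^G$ that changes the sign of the $j$th coordinate of $g\in G$. By
Corollary~\ref{cor:signs} and additivity, there are real matrices $Y_j$ with
$\|Y_j\|_2=1$ and
\[
(1-p)\delta_p(Y_1)\le-\log\lambda,\qquad
(1-p)\delta_p(Y_j)\ge\log\lambda\quad(2\le j\le k).
\]
Let $\Gamma_0$ be the channel of Lemma~\ref{lem:meas} and let
$\eta^0=(-1,1,\dots,1)$. Then $Q(\omega_{\eta^0})\ge\lambda\,Q(\omega_\eta)$
for all $\eta\ne\eta^0$. Also $P_{\eta^0}=uu^*$, where $u(g)=2^{-k/2}g_1$.

Let $v\in K$ be a real unit vector. Choose distinct elements $g(i)\in G$,
$1\le i\le ab$, such that $g(i)_1|v_i|=v_i$. Define $B\colon K\to\C^G$ by
$Be_i=|v_i|\,e_{g(i)}$. Then $B$ has nonnegative entries, $I-B^*B$ is diagonal
and positive semidefinite, and $B^*u=2^{-k/2}v$. Thus
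\[
\Gamma_v(\rho)=\Gamma_0(B\rho B^*)+\tr\bigl((I-B^*B)\rho\bigr)\,e_1e_1^*
\]
is a nonnegative measuring channel. The state $\omega_{\eta^0}$ corresponds to
the element $B^*uu^*B=2^{-k}vv^*$ of its measurement. Since $Q(e_1e_1^*)=1$,
all its other states satisfy $Q\le Q(\omega_{\eta^0})/\lambda$.

The states do not depend on $v$, and the measurement does not depend on
$\lambda$. It remains to average $\Gamma_v$ over a real orthonormal basis of
$\ker P$. This gives the lemma with $\omega_0=\omega_{\eta^0}$, $T=2^k$ and
$\alpha=2^{-k}/\dim\ker P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sim} for $p<1$]
Fix $\xi>0$, let $\Lambda$ be as in Lemma~\ref{lem:pen2}, and let $\Gamma$ be
the channel of Lemma~\ref{lem:det}. Define $\theta$ by
$(\theta\alpha)^pQ(\omega_0)=\Lambda$. As $Q(\omega_0)\ge\lambda$, we have
$\theta\to0$ when $\lambda\to\infty$. For large $\lambda$ the formula
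\[
\Psi(\rho)=(1-\theta)\Theta(\rho)\oplus\theta\,\Gamma(\rho)
\]
therefore defines a nonnegative channel. For $|x|=1$, \eqref{eq:gamma} gives
\[
Q\bigl((\Psi\ot\Omega)(xx^*)\bigr)
=(1-\theta)^pQ(\sigma(x))
+\theta^pQ\Bigl(\sum_s\omega_s\ot\tau(M_s^{1/2}x)\Bigr).
\]
If we keep only the term $s=0$ and use Lemma~\ref{lem:pen2}, we see that this
is at least
\[
(1-\theta)Q(\sigma(x))+\Lambda\,Q(\tau(x-Px))\ge\frac{1-\theta}{1+\xi}\,\mu .
\]
For a minimizer $x$ in \eqref{eq:restr} the term $s=0$ vanishes. By
subadditivity, $\tau(M_s^{1/2}x)\le\tau(x)$ and \eqref{eq:basic2}, the same
quantity is then at most
\[
\mu+\theta^p\,T\,\frac{Q(\omega_0)}\lambda\,Q(\tau(x))
\le\Bigl(1+\frac{aT\Lambda}{\alpha^p\lambda}\Bigr)\mu .
\]
Choosing first $\xi$ small and then $\lambda$ large gives \eqref{eq:sim} with
$c=0$.
\end{proof}

\section{Failure of additivity}\label{sec:cex}

\subsection{Real counterexamples}

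Let $g_p(\Phi)=2H_p(\Phi)-H_p(\Phi\ot\Phi)$. We use three known results.
\begin{itemize}
\item[$(a)$] \cite[\S III]{HW} For every $p>1$, the difference
$2H_p(\Phi)-H_p(\Phi\ot\overline\Phi)$ is unbounded as $\Phi$ ranges over all
channels.
\item[$(b)$] \cite{Ha} There is a channel with
$H_1(\Phi\ot\overline\Phi)<2H_1(\Phi)$.
\item[$(c)$] \cite{ZZCW} There is a real channel with $g_p(\Phi)>0$ for all
$p>0$.
\end{itemize}
Statement $(c)$ is taken from a preprint and is needed only for $p<1$. The
direct sum of Fukuda and Wolf \cite{FW} makes the first two examples real.

\begin{lem}\label{lem:real}
For every channel $\Phi$ there is a real channel $\widetilde\Phi$ such that
$g_p(\widetilde\Phi)\ge2H_p(\Phi)-H_p(\Phi\ot\overline\Phi)$.
\end{lem}

\begin{proof}
The real matrix
$[X]=\bigl(\begin{smallmatrix}\Re X&-\Im X\\ \Im X&\Re X\end{smallmatrix}\bigr)$
is carried to $X\oplus\overline X$ by left and right multiplication with
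unitaries that do not depend on $X$. Let $\Phi=\Phi_V$, and let
$\widetilde\Phi$ be given by the pencil with coefficients $[V_j]/\sqrt2$ and
$[\mathrm iV_j]/\sqrt2$. Up to these unitaries, this pencil is
\[
(x,y)\mapsto V\frac{x+\mathrm iy}{\sqrt2}\oplus
\overline V\frac{x-\mathrm iy}{\sqrt2}.
\]
So $\widetilde\Phi$ is a channel, and its outputs are weighted direct sums of
outputs of $\Phi$ and $\overline\Phi$. The entropy of such a sum is at least
the smaller of the two entropies. Thus
$H_p(\widetilde\Phi)=H_p(\Phi)=H_p(\overline\Phi)$. Restricting the inputs
gives $H_p(\widetilde\Phi\ot\widetilde\Phi)\le H_p(\Phi\ot\overline\Phi)$.
\end{proof}

\subsection{The question of King, Nathanson and Ruskai}

\begin{thm}\label{thm:add}
Let $0<p<\infty$. The following are equivalent.
\begin{itemize}
\item[$(i)$] $p\in\{2,3,\dots\}$.
\item[$(ii)$] Every entrywise positive channel has {\rm(add$_p$)}.
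\item[$(iii)$] $H_p(\Psi\ot\Psi)=2H_p(\Psi)$ for every nonnegative channel
$\Psi$.
\end{itemize}
If $p>1$ is not an integer, then $g_p$ is unbounded on the nonnegative
channels.
\end{thm}

\begin{proof}
$(i)\Rightarrow(ii)$ is \cite[Th.~2]{KNR} and $(ii)\Rightarrow(iii)$ is
immediate. Suppose that $(i)$ fails. Let $\Phi$ be a real channel and let
$\Psi$ be given by Theorem~\ref{thm:sim}. Replacing one factor at a time in
\eqref{eq:sim}, we get
\begin{equation}\label{eq:powers}
\bigl|H_p(\Psi^{\ot k})-H_p(\Phi^{\ot k})-kc\bigr|\le k\eps\qquad(k\ge1).
\end{equation}
In particular $g_p(\Psi)\ge g_p(\Phi)-4\eps$. By Lemma~\ref{lem:real} and
$(a)$, $(b)$, $(c)$, we can choose $\Phi$ so that $g_p(\Phi)$ is positive, and
arbitrarily large if $p>1$.
\end{proof}

\begin{rem}
One may require equal input and output dimensions. Adjoin to the input a large
register that the channel discards, and then pad the output with zeros. This
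preserves nonnegativity and all the numbers $H_p(\Psi\ot\Omega)$.
\end{rem}

\subsection{Holevo capacity}

The Holevo capacity $\chi(\Psi)$ is the supremum of
$S\bigl(\sum w_i\Psi(\rho_i)\bigr)-\sum w_iS(\Psi(\rho_i))$ over all finite
ensembles $(w_i,\rho_i)$. The usual passage from $H_1$ to $\chi$ randomizes the
output by Weyl unitaries \cite{Sh}. These have complex entries, so we use
permutations of a larger space instead.

\begin{cor}\label{cor:holevo}
There is a nonnegative channel $\Psi'$ with $\chi(\Psi'\ot\Psi')>2\chi(\Psi')$.
\end{cor}

\begin{proof}
Let $\Psi$ be nonnegative with $g_1(\Psi)>0$ and output dimension $d$. Pad its
outputs to size $N>2d$. The channel $\Psi'$ has an additional input register,
whose basis is indexed by the permutations $\pi$ of $N$ points. It measures
this register, applies $\Psi$, and conjugates the output by $\pi$. It is
nonnegative, and $\chi(\Psi')\le\log N-H_1(\Psi)$ by concavity of $S$.

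Let $\rho$ be an output of $\Psi\ot\Psi$ of least entropy. Its conjugates by
all $\pi\ot\pi'$ are outputs of $\Psi'\ot\Psi'$; let $\bar\rho$ be their mean.
Let $R_0$ be the projection onto the constant vectors of $\C^N$ and
$R_1=I-R_0$. These two matrices span the commutant of the permutations. So
$\bar\rho$ is a mixture of the normalized projections $R_i\ot R_j$, with
weights $\tr\rho(R_i\ot R_j)$. Each marginal of $\rho$ lives on $d$
coordinates, and hence gives $R_0$ a weight of at most $d/N$. Therefore
\[
S(\bar\rho)\ge(1-2d/N)\,2\log(N-1)=2\log N-o(1).
\]
It follows that $\chi(\Psi'\ot\Psi')-2\chi(\Psi')\ge g_1(\Psi)-o(1)$ as
$N\to\infty$.
\end{proof}

\section{Summary. Remarks and questions}\label{sec:end}

\subsection{Summary and remarks}

At the orders $2,3,\dots$, entrywise positivity forces additivity. At every
other order $0<p<\infty$, \eqref{eq:powers} shows that nonnegative channels
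approximate the defects $H_p(\Phi)-k^{-1}H_p(\Phi^{\ot k})$ of any real
channel, for all $k$ at once.

\begin{rem}
By \cite[Th.~1]{KNR}, the $2\to q$ norm of an entrywise positive linear map is
multiplicative when $q$ is an even integer. This fails for every other finite
$q>2$. Indeed, let $U$ be a nonnegative pencil with $g_{q/2}(\Phi_U)>0$. The map
$X\mapsto\sum X_{ii}U_i$ is entrywise positive and has $2\to q$ norm $\|U\|$,
while its tensor square has norm $\|U\ot U\|>\|U\|^2$.
\end{rem}

\begin{rem}
The constant $c$ in Theorem~\ref{thm:sim} cannot be omitted when $p>2$. Letting
the order tend to infinity in \cite[Th.~2]{KNR} shows that $H_\infty$ is
additive under (ep). Since $H_\infty\le H_p\le\frac p{p-1}H_\infty$, we get
$H_p(\Psi\ot\Psi)\ge2\frac{p-1}pH_p(\Psi)$. For the channels of \cite{HW}, made
real by Lemma~\ref{lem:real}, the ratio $H_p(\Phi\ot\Phi)/H_p(\Phi)$ is at most
$1+o(1)$.
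\end{rem}

\subsection{Questions}

We have not settled the following.\medskip

\noindent{\bf Dimension } Our channels are very large. How does the least
dimension of an entrywise positive counterexample behave as $p$ approaches an
integer?\medskip

\noindent{\bf Unital channels } Our constructions do not produce unital
channels. Does Theorem~\ref{thm:add} remain true if $(iii)$ is restricted to
unital nonnegative channels?

\end{document}
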